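\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\sr}{\hat{r}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\let\eps=\varepsilon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\title{The Size-Ramsey Number of $r$-uniform Tight Paths\\ is at most $r^{O(r)}n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The size-Ramsey number $\sr_2(H)$ of a hypergraph $H$ is the least number of
edges in a hypergraph all of whose red--blue edge-colourings contain a
monochromatic copy of $H$. We prove that the $r$-uniform tight path on $n$
vertices satisfies $\sr_2(P^{(r)}_n)\le r^{Cr}n$ for all $n\ge r\ge3$, where
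$C$ is an absolute constant. Linearity in $n$ was established by Han,
Kohayakawa, Letzter, Mota and Parczyk for $r=3$, and by Letzter, Pokrovskiy and
Yepremyan for every $r$, with a constant that comes from iterated hypergraph
Ramsey arguments. Our proof does not use Ramsey's theorem. It combines the game
of Y with a two-dimensional expander.
\end{abstract}

\section{Introduction}

Write $G\rightarrow(H)_s$ if every colouring of the edges of the hypergraph $G$
with $s$ colours contains a monochromatic copy of $H$. The \emph{$s$-colour
size-Ramsey number} of $H$ is
\[
\sr_s(H):=\min\{|E(G)|:G\rightarrow(H)_s\}.
\]

Beck~\cite{Beck} proved that the path $P_n$ satisfies $\sr_2(P_n)=O(n)$. Dudek,
La Fleur, Mubayi and R\"odl~\cite{DLMR} asked whether the same is true of the
\emph{$r$-uniform tight path} $P^{(r)}_n$, which has vertex set
$[n]=\{1,\dots,n\}$ and whose edges are the sets of $r$ consecutive integers.
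After superlinear bounds in~\cite{DLMR} and by Lu and Wang~\cite{LW}, Han,
Kohayakawa, Letzter, Mota and Parczyk~\cite{HKLMP} showed that
$\sr_2(P^{(3)}_n)=O(n)$. Letzter, Pokrovskiy and Yepremyan~\cite{LPY1,LPY2} then
proved that $\sr_s(P^{(r)}_n)=O_{r,s}(n)$ for all $r$ and $s$. They did not
estimate the implicit constant. Their method applies Ramsey's theorem for
hypergraphs repeatedly, and so leads to a dependence on $r$ that is at least of
tower type, even for two colours.

In the other direction, Winter~\cite{Winter} showed that
$\sr_2(P^{(r)}_n)\ge\lceil\log_2(r+1)\rceil n-2r^2$ for $r\ge4$ and large $n$,
and Bal, DeBiasio and Lo~\cite{BDL} showed that
$\sr_s(P^{(r)}_n)=\Omega_r(s^rn)$. It is also observed in~\cite{BDL} that
complete hypergraphs give $\sr_2(P^{(r)}_n)\le(2en)^r$, which is $r^{O(r)}$ for
the short path on $n=2r$ vertices. We prove that $r^{O(r)}$ edges per vertex
suffice for tight paths of every length.

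\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $n\ge r\ge3$,
\[
\sr_2(P^{(r)}_n)\le r^{Cr}n .
\]
\end{theorem}

The host hypergraph is explicit and has maximum degree at most $r^{Cr}$. The
proof gives $C=7000$, and we have made no effort to reduce this value.

Let $P^{(r)}_{n,\ell}$ be the $r$-uniform $\ell$-path on $n$ vertices, in which
successive edges are intervals overlapping in exactly $\ell$ vertices. It is a
subgraph of $P^{(r)}_n$, so Theorem~\ref{thm:main} applies to it. When $r-\ell$
divides $r$, one can say more.

\begin{corollary}
For all $b\ge1$ and $n\ge r\ge3$ we have
$\sr_2\bigl(P^{(br)}_{bn,\,b(r-1)}\bigr)\le r^{Cr}n$.
\end{corollary}

Indeed, as in~\cite{HKLMP,BDL}, it suffices to substitute a set of $b$ vertices
for each vertex of the host.

As in~\cite{HKLMP,LPY1}, our host is built by placing clusters of vertices on a
sparse expanding structure, and the monochromatic path is steered by an
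auxiliary object on that structure. Here the structure is a two-dimensional
coset complex of the kind introduced by Kaufman and Oppenheim~\cite{KO}, rather
than a graph. This allows us to find connections between clusters by a planar
argument, the no-draw property of the game of Y, and so the clusters need only
have size polynomial in $r$.

Theorem~\ref{thm:main} does not determine the growth of $\sr_2(P^{(r)}_n)/n$ in
$r$. It is far from the lower bound quoted above, and we have not been able to
decide whether $r^{Cr}$ can be replaced by $C^r$. The planar argument is also
specific to two colours, and we do not know whether
$\sr_s(P^{(r)}_n)\le r^{O_s(r)}n$ for $s\ge3$.

\section{Preliminaries}\label{sec:prelims}

This section contains an outline of the argument, the construction of the
underlying $3$-graph, and four standard lemmas. Inner products are taken with
respect to counting measure, and $\|\cdot\|$ is the Euclidean norm or the
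corresponding operator norm.

\subsection{Sketch of the proof of Theorem~\ref{thm:main}}

We start with a $3$-graph $Y$, of degree polynomial in $r$, in which every
reasonably dense set of edges has a tightly connected part of linear size
(Lemma~\ref{lem:base}). Every vertex of $Y$ is given a cluster of $r^{O(1)}$
vertices, and each edge of the host $H$ lies in the three clusters over an edge
$\sigma$ of $Y$. The \emph{type} of such an edge records how many vertices it
takes from each cluster. The types over $\sigma$ form a triangular grid, in
which one step corresponds to exchanging a single vertex.

Colour $H$ with two colours, and pick one edge of each type in a consistent
way. By the game of Y, every grid contains a monochromatic connected set that
reaches all three of its sides. There are at most $(r+1)^3$ ways to choose a
point on each side, so a dense set of edges of $Y$ make the same choice. Their
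connected sets join up across common sides, and the property of $Y$ gives a
monochromatic tightly connected subgraph of $H$ of linear size.

Tight connectivity gives only walks, and we need a path. However, if the edges
are picked at random, the argument above survives the deletion of a proportion
$r^{-O(1)}$ of $H$. This is enough to find a large monochromatic family of
ordered edges that expands and has large codegrees. In such a family a random
tight walk mixes before it is likely to repeat a vertex, and we assemble a long
path from short random walks. The two lemmas on expanding families are proved in
Section~\ref{sec:expanders}, and Theorem~\ref{thm:main} is proved in
Section~\ref{sec:proof}.

\subsection{Sparse $3$-graphs with large tight components}

Two triples are \emph{adjacent} if they share two vertices. The \emph{tight
components} of a set of triples are the components of this adjacency relation.
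The $3$-graph in the next lemma is a variant of the construction in~\cite{KO}
(see also~\cite{DLZ}), and its analysis is a case of Oppenheim's trickling down
argument~\cite{Opp}. We include the proof because we need control of all the
parameters.

\begin{lemma}\label{lem:base}
Let $0<\alpha\le1$, let $q\ge(6/\alpha)^8$ be a prime and let $N_0>q^3$. There
is a $3$-partite $3$-graph $Y$ with $N$ edges, where $N_0\le N\le q^9N_0$, such
that every vertex lies in exactly $q^3$ edges and every set of at least
$\alpha N$ edges has a tight component with more than $N/q$ edges.
\end{lemma}

\begin{proof}
Let $E_{ij}$ denote the $3\times3$ matrix units. Let $G_m$ be the group of
matrices over $\F_q[z]/(z^m)$ generated by
\[
U_1=\{I+aE_{12}\},\qquad U_2=\{I+aE_{23}\},\qquad U_3=\{I+azE_{31}\},
\]
where $a$ ranges over $\F_q$. For distinct $i,j,k$ the commutator of
$I+xE_{ij}$ and $I+yE_{jk}$ is $I+xyE_{ik}$. Hence $G_m$ contains $I+zE_{32}$,
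and if it contains $I+z^jE_{12}$ then it contains $I+z^jE_{13}$ and
$I+z^{j+1}E_{12}$. Thus $|G_m|\ge m$. Also $|G_1|=q^3$, and reduction modulo
$z^m$ shows that $|G_{m+1}|\le q^9|G_m|$. Take the least $m$ with
$|G_m|\ge N_0$, and put $G=G_m$ and $N=|G|$. Then $m\ge2$ and $N\le q^9N_0$.

In the rest of the proof $\{i,j,k\}=\{1,2,3\}$. The subgroups
$B_k=\langle U_i,U_j\rangle$ are
\begin{gather*}
B_1=\{I+aE_{23}+bzE_{31}+czE_{21}\},\qquad
B_2=\{I+azE_{31}+bE_{12}+czE_{32}\},\\
B_3=\{I+aE_{12}+bE_{23}+cE_{13}\},
\end{gather*}
with $a,b,c\in\F_q$. Each is a Heisenberg group of order $q^3$, and
$B_i\cap B_j=U_k$. The $i$th vertex class of $Y$ is the set of left cosets of
$B_i$, and the edges are the triples $\{gB_1,gB_2,gB_3\}$ with $g\in G$. As
$B_1\cap B_2\cap B_3$ is trivial, we may identify the edges with the elements of
$G$. Every vertex lies in $q^3$ edges, and two distinct edges are adjacent
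exactly when they lie in a common left coset of some $U_i$.

Let $P_i$, $Q_i$ and $J$ be the orthogonal projections on $\mathbb R^G$ that
average over the left cosets of $U_i$, of $B_i$ and of $G$, respectively. Put
$\lambda=q^{-1/2}$. Inside a coset of $B_k$, the cosets of $U_i$ and of $U_j$
intersect like the points and the non-vertical lines of $\F_q^2$. If $X$ is the
incidence matrix of these points and lines, then $XX^{\mathsf T}$ equals $qI$,
plus the all-ones matrix, minus a block-diagonal matrix with all-ones blocks.
So the second singular value of $X$ is at most $\sqrt q$, which gives
\begin{equation}\label{eq:local}
\|P_iP_j-Q_k\|\le\lambda .
\end{equation}

Let $\mu=\max_{i\ne j}\|Q_iQ_j-J\|$. A function fixed by both $Q_i$ and $Q_j$
is constant, so $\mu<1$. Choose $i\ne j$ and unit vectors $f=Q_if$ and $g=Q_jg$
of mean zero with $\langle f,g\rangle=\mu$. Then $a=\|Q_kf\|$ and $b=\|Q_kg\|$
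are at most $\mu$. Since $f-Q_kf$ is fixed by $P_j$ and $g-Q_kg$ is fixed by
$P_i$, inequality~\eqref{eq:local} yields
\[
\mu\le ab+\lambda\sqrt{(1-a^2)(1-b^2)}\le ab+\lambda(1-ab)
\le\mu^2+\lambda(1-\mu^2).
\]
Subtracting $\mu^2$ and dividing by $1-\mu$, we get $\mu\le\lambda(1+\mu)$, and
therefore
\begin{equation}\label{eq:global}
\|Q_iQ_j-J\|\le2\lambda .
\end{equation}

Now let $K\subseteq G$ with $|K|\ge\alpha N$. Put $\beta=\alpha/3$, so that
$\lambda\le\beta^4/16$. While some left coset of some $U_i$ contains at least
one but fewer than $\beta q$ elements of $K$, delete these elements. There are
$3N/q$ such cosets, so fewer than $\alpha N$ elements are deleted. Let $K_0$ be
a tight component of what remains. Then $P_i\mathbf 1_{K_0}\ge\beta$ on $K_0$
for every $i$. Suppose that $K_0$ meets a coset of $B_k$ in a non-empty set
$K'$. By~\eqref{eq:local},
\[
\beta^2|K'|\le\langle P_i\mathbf 1_{K'},P_j\mathbf 1_{K'}\rangle
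\le|K'|^2/q^3+\lambda|K'| ,
\]
so $|K'|/q^3\ge\beta^2/2$. In other words, $Q_k\mathbf 1_{K_0}\ge\beta^2/2$ on
$K_0$ for every $k$. The same calculation with~\eqref{eq:global} in place
of~\eqref{eq:local} gives $|K_0|/N\ge\beta^4/4-2\lambda\ge2\lambda>1/q$.
\end{proof}

\subsection{Four standard lemmas}

Let $\Delta_r$ be the triangular grid whose points are the triples
$(a_1,a_2,a_3)$ of non-negative integers with sum $r$. Two points are adjacent
if one arises from the other by moving a unit between two coordinates. The
\emph{$i$th side} consists of the $r+1$ points with $a_i=0$. Our first lemma
says that the game of Y cannot end in a draw (see~\cite{HT}).

\begin{lemma}\label{lem:Y}
In every $2$-colouring of the points of $\Delta_r$, some monochromatic
connected set meets all three sides.
\end{lemma}

\begin{proof}
Otherwise, assign to each monochromatic component the index of a side that it
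misses, and give this index to all its points. No point with $a_i=0$ receives
$i$, so by Sperner's lemma there are three pairwise adjacent points with
different indices. Two of them have the same colour and hence lie in the same
component, a contradiction.
\end{proof}

The next lemma is the rounding scheme of Kleinberg and Tardos~\cite{KT}.

\begin{lemma}\label{lem:coupling}
Let $(\mu_e)$ be a finite family of probability distributions on a finite set
$X$. There are random variables $\Lambda(e)$ on a common probability space such
that $\Lambda(e)$ has distribution $\mu_e$ and
$\Pr(\Lambda(e)\ne\Lambda(e'))\le\|\mu_e-\mu_{e'}\|_1$ for all $e,e'$.
\end{lemma}

\begin{proof}
Take an infinite sequence of independent uniform points $(x,u)$ of
$X\times[0,1]$. Say that $e$ accepts $(x,u)$ if $u<\mu_e(x)$, and let
$\Lambda(e)$ be the first coordinate of the first point that $e$ accepts. The
first point accepted by at least one of $e,e'$ is accepted by only one of them
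with probability
$\|\mu_e-\mu_{e'}\|_1/\sum_x\max\{\mu_e(x),\mu_{e'}(x)\}$, and the denominator
is at least $1$.
\end{proof}

We also use the depth first search lemma of Ben-Eliezer, Krivelevich and
Sudakov~\cite{BKS}.

\begin{lemma}\label{lem:DFS}
Suppose that a digraph on $v$ vertices has an arc from $A$ to $B$ whenever $A$
and $B$ are disjoint sets of $u$ vertices. Then it has a directed path with at
least $v-2u+1$ vertices.
\end{lemma}

\begin{proof}
At some moment of a depth first search, the finished vertices and the unvisited
vertices are equally many. No arc goes from the former to the latter, so both
sets have size less than $u$. All other vertices are on the stack, which is a
directed path.
\end{proof}

Finally, we need Cheeger's inequality for Markov chains, due to Sinclair and
Jerrum~\cite{SJ}.

\begin{lemma}\label{lem:cheeger}
Let $P$ be a symmetric stochastic matrix on a finite set $S$, and let $h>0$.
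Suppose that $\sum_{x\in A,\,y\notin A}P(x,y)\ge h|A|$ whenever $|A|\le|S|/2$.
Then $\langle f,(I-P)f\rangle\ge\frac12h^2\|f\|^2$ for every $f$ of mean zero.
\end{lemma}

\section{Expanding families of ordered edges}\label{sec:expanders}

Fix $r\ge3$. A \emph{state} is an ordered $r$-tuple of distinct vertices. Let
$S$ be a finite family of states and let $i\in[r]$. The \emph{$i$-fibres} of $S$
are the classes of the equivalence relation on $S$ given by agreement outside
the $i$th coordinate. When we count fibres or sum over them, we do so over all
$i\in[r]$, treating fibres with different $i$ as different.

\begin{definition}
A non-empty family $S$ of states is a \emph{$(\theta,\phi)$-expander} if
\begin{enumerate}[label=\upshape(E\arabic*)]
\item\label{E1} every fibre of $S$ has at least $\theta$ states, and
\item\label{E2} every $A\subseteq S$ with $|A|\le|S|/2$ satisfies
$\sum_F\min\{|F\cap A|,|F\setminus A|\}\ge\phi|A|$, where $F$ runs over the
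fibres of $S$.
\end{enumerate}
\end{definition}

A family with no large expander can be broken into small pieces. The proof is
the usual repeated removal of sparse cuts, combined with the removal of small
fibres.

\begin{lemma}\label{lem:decomp}
Let $\theta,\phi,M>0$ and let $L$ be a positive integer. Let $\Omega$ be a
family of at most $2^LM$ states with $m$ fibres. Suppose that no subfamily with
more than $M$ states is a $(\theta,\phi)$-expander. Then one can delete at most
$\theta m+\phi L|\Omega|$ states and partition the rest into parts of size at
most $M$ so that no fibre of $\Omega$ meets two parts.
\end{lemma}

\begin{proof}
We maintain a partition of the undeleted states such that no fibre of $\Omega$
meets two parts, starting from the single part $\Omega$. Suppose that some part
$S$ has more than $M$ states. Then it violates \ref{E1} or~\ref{E2}.

If a fibre of $S$ has fewer than $\theta$ states, we delete it. This empties a
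fibre of $\Omega$, so it happens at most $m$ times.

Otherwise, let $A$ violate~\ref{E2}. For every fibre $F$ of $S$ we delete the
smaller of $F\cap A$ and $F\setminus A$, breaking ties arbitrarily. We then
replace $S$ by what is left of $A$ and what is left of $S\setminus A$. No fibre
meets both new parts. Fewer than $\phi|A|$ states were deleted, and we charge
$\phi$ to every state of $A$. A state is charged only when its part has more
than $M$ states, and its part is then at least halved. Hence each state is
charged at most $L$ times.

Every step deletes a state or increases the number of parts. So the process
stops, and it does so with the required partition.
\end{proof}

We now show that an expander whose fibres are large enough contains a long
tight path. It is important that the condition on $\theta$ involves only the
logarithm of the maximum degree.

\begin{lemma}\label{lem:path}
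Let $0<\phi\le1$, $D\ge3$ and $\theta\ge10^{12}r^8\phi^{-4}(\ln D)^2$. Let $S$
be a $(\theta,\phi)$-expander in which every vertex belongs to at most $D$
states. Then the $r$-graph formed by the underlying sets of the states in $S$
contains a tight path with at least $|S|/(10^4D^2)$ vertices.
\end{lemma}

\begin{proof}
Put
\[
d=2^{12},\qquad k=\lceil48r^3\phi^{-2}\ln D\rceil,\qquad p=D^{-2},\qquad
t=p|S| .
\]
We may assume that $t\ge10^4$, since otherwise a single edge suffices. The
states of a fibre have a vertex in common, so $\theta\le D$. Together with the
hypothesis on $\theta$, this gives
\begin{equation}\label{eq:theta}
12d^2(kr)^2\le\theta\le D .
\end{equation}

\smallskip\noindent\emph{The tight walk.}
Let $P_i$ be the orthogonal projection on $\mathbb R^S$ that averages over
$i$-fibres, and let $J$ average over $S$. The matrix $P_i$ is symmetric and
stochastic. It describes the move from a state to a uniformly random state of
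its $i$-fibre. A \emph{sweep} performs these moves for $i=1,\dots,r$ in turn.
Thus $W=(P_1\cdots P_r)^k$ is the transition matrix of $k$ sweeps. We claim that
\begin{equation}\label{eq:mix}
\|W-J\|\le D^{-3}.
\end{equation}

Since $xy/(x+y)\ge\frac12\min\{x,y\}$, property~\ref{E2} shows that
$P=\frac1r\sum_iP_i$ satisfies the hypothesis of Lemma~\ref{lem:cheeger} with
$h=\phi/(2r)$. So every $f$ of mean zero satisfies
\[
\sum_{i=1}^r\|f-P_if\|^2=r\langle f,(I-P)f\rangle\ge\frac{\phi^2}{8r}\|f\|^2 .
\]
Let $f_0=f$ and $f_i=P_if_{i-1}$, and put
$\eta=\|f\|^2-\|f_r\|^2=\sum_i\|f_{i-1}-f_i\|^2$. As $f_i$ lies in the image of
$P_i$, the Cauchy--Schwarz inequality gives
$\|f-P_if\|^2\le\|f-f_i\|^2\le r\eta$. Hence $\eta\ge\phi^2\|f\|^2/(8r^3)$.
Therefore $P_r\cdots P_1-J$, and also its transpose, has norm at most
$\exp(-\phi^2/(16r^3))$. This implies~\eqref{eq:mix}.

A run of $k$ sweeps is recorded by listing the $r$ vertices of the initial
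state and then the $kr$ vertices chosen, in order. Call such a list a
\emph{route}. Any $r$ consecutive entries of a route are the vertices of a state
in $S$. For a route $\omega$, let $\pi(\omega)$ be its probability given its
initial state. Then $\sum_\omega\pi(\omega)=|S|$. By~\eqref{eq:mix},
\[
\pi(\omega)\le\max_{x,y}W(x,y)\le1/|S|+D^{-3}\le p/d .
\]

By~\ref{E1}, each move chooses uniformly among at least $\theta$ vertices. So,
from any initial state, the probability that the list produced by at most $2k$
sweeps repeats a vertex is at most
\[
\rho:=2kr\cdot3kr/\theta\le1/(2d^2).
\]
For a vertex $v$, let $w(v)$ be the sum of $\pi(\omega)$ over the routes
containing $v$. Every entry of a route belongs to the initial state or to the
state at the end of one of the sweeps. Since a sweep is doubly stochastic,
\begin{equation}\label{eq:load}
w(v)\le(k+1)D\qquad\text{and}\qquad\sum_vw(v)\le(k+1)r|S| .
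\end{equation}

\smallskip\noindent\emph{A random digraph of routes.}
Choose $R\subseteq S$ by including each state independently with probability
$p$. For every route $\omega$ whose initial state $x$ and final state $y$ are
distinct members of $R$, add an arc from $x$ to $y$ with probability
$d\pi(\omega)/p$, independently. Parallel arcs are allowed, and we identify an
arc with its route.

By Chebyshev's inequality, $t/2\le|R|\le2t$ with probability at least $1-4/t$.
Condition on such an $R$ and put $u=\lceil t/8\rceil$. If $A,B\subseteq R$ are
disjoint sets of size $u$, then by~\eqref{eq:mix} the expected number of arcs
from $A$ to $B$ is
\[
\frac dp\langle\mathbf 1_A,W\mathbf 1_B\rangle
\ge\frac dp\Bigl(\frac{u^2}{|S|}-\frac u{D^3}\Bigr)\ge\frac{du}{16}\ge32t .
\]
By Chernoff's inequality there are fewer than $16t$ such arcs with probability
at most $e^{-4t}$. There are at most $3^{2t}$ pairs $(A,B)$. So, with
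conditional probability at least $1-e^{-t}$, every pair has at least $16t$ arcs
from $A$ to $B$.

A \emph{conflict} is any one of the following:
\begin{enumerate}[label=\upshape(\roman*)]
\item an arc whose route repeats a vertex;
\item two arcs $x\to y$ and $y\to z$, with $x,y,z$ distinct, such that the list
obtained by joining their routes along the common state $y$ repeats a vertex;
\item two arcs with four distinct ends whose routes share a vertex.
\end{enumerate}
We count conflicts without conditioning on $R$. The expected number of the first
two kinds is at most
\[
p^2(d/p)\rho|S|+p^3(d/p)^2\rho|S|=(d+d^2)\rho t\le t .
\]
By~\eqref{eq:load} and~\eqref{eq:theta}, the expected number of the third kind
is at most
\[
p^4(d/p)^2\sum_vw(v)^2\le d^2p^2(k+1)^2rD|S|=\frac{d^2(k+1)^2r}{D}\,t\le t .
\]
Hence there are at most $8t$ conflicts with probability at least $3/4$.

Fix an outcome in which all three good events occur, and delete one arc from
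each conflict. There is still an arc from $A$ to $B$ for all disjoint
$A,B\subseteq R$ of size $u$. By Lemma~\ref{lem:DFS} there is a directed path
through at least $t/2-2u+1\ge t/4-1$ states. Join the routes of its arcs along
their common states. A vertex repeated within one route, within two consecutive
routes, or in two non-consecutive routes would give a conflict of kind (i), (ii)
or (iii), respectively. So the resulting list is a tight path, and it has at
least $r(t/4-1)\ge t/10^4$ vertices.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $n\ge r\ge3$ and put $\alpha:=1/(2(r+1)^3)$. By Bertrand's postulate there
is a prime $q$ with $(6/\alpha)^8\le q\le2(6/\alpha)^8$. Since
$(6/\alpha)^8=12^8(r+1)^{24}$, we have
\[
\max\{10^{23},\,10^8r^{24}\}\le q\le r^{50}.
\]
The remaining constants are
\[
\eps:=q^{-4},\quad T:=q^{23},\quad D:=T^{2r},\quad L:=\lceil\log_2D\rceil,\quad
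\theta:=\frac{\eps T}{4r},\quad\phi:=\frac{\eps}{2L}.
\]
They satisfy the hypothesis of Lemma~\ref{lem:path}. Indeed,
$L\le47r\log_2q$ and $(47\log_2q)^6\le q$, so $L^6\le r^6q$ and
\[
10^{12}r^8\phi^{-4}(\ln D)^2\le16\cdot10^{12}r^8q^{16}L^6
\le16\cdot10^{12}r^{14}q^{17}\le\frac{q^{19}}{4r}=\theta .
\]
Apply Lemma~\ref{lem:base} with $\alpha$, $q$ and $N_0:=10^4q^4D^2n$ to obtain a
$3$-partite $3$-graph $Y$ with $N$ edges. Put $M:=N/q^4$, so that
$M\ge10^4D^2n$.

A \emph{type} is a function $a\colon V(Y)\to\{0,1,\dots,r\}$ whose values sum to
$r$ and whose support is contained in an edge of $Y$. Let $\cA$ be the set of
types. For an edge $\sigma=\{v_1,v_2,v_3\}$ of $Y$, with $v_i$ in the $i$th
vertex class, let $\Delta_\sigma$ be the set of types supported in $\sigma$. We
identify $\Delta_\sigma$ with the grid $\Delta_r$ by means of
$a\mapsto(a(v_1),a(v_2),a(v_3))$. Since $|\Delta_r|\le2r^2$, we have
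$|\cA|\le2r^2N$. Every type belongs to at most $q^3$ of the grids
$\Delta_\sigma$.

A \emph{slot} is a pair $(v,j)\in V(Y)\times[r]$. A type $a$ determines the set
of $r$ slots
\[
Z_a:=\{(v,j):j\le a(v)\}.
\]
If $a$ and $b$ are adjacent in some $\Delta_\sigma$, then $|Z_a\cap Z_b|=r-1$.
The host $H$ is the $r$-graph on $V(Y)\times[r]\times[T]$ whose edges are
obtained by choosing a type $a$ and giving each slot of $Z_a$ a \emph{label} in
$[T]$. There are $T^r$ edges of each type, so
\[
|E(H)|=|\cA|T^r\le2r^2q^9N_0T^r=2\cdot10^4r^2q^{13}T^{5r}n\le T^{6r}n
\le r^{7000r}n .
\]
It remains to show that $H\rightarrow(P^{(r)}_n)_2$.

Let $\Omega$ be the family of all orderings of the edges of $H$. As
$2r^2r!\,q^4\le T^r$, we have
\[
|\Omega|=|\cA|\,r!\,T^r\le DM\le2^LM ,
\]
and every vertex belongs to at most $2r^2q^3r!\,T^{r-1}\le D$ states of
$\Omega$. Changing one label in a state of $\Omega$ gives another state of
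$\Omega$. So every fibre of $\Omega$ has at least $T$ states, and $\Omega$ has
at most $r|\Omega|/T$ fibres.

Fix a red--blue colouring of $E(H)$, and give each state the colour of its
underlying edge.

\begin{claim}\label{clm:expander}
Some monochromatic subfamily of $\Omega$ with more than $M$ states is a
$(\theta,\phi)$-expander.
\end{claim}

\begin{proof}
Suppose not, and apply Lemma~\ref{lem:decomp} separately to the red states and
to the blue states. Each of these families has at most $r|\Omega|/T$ fibres. So
in total we delete at most
\[
2\theta r|\Omega|/T+\phi L|\Omega|=\eps|\Omega|
\]
states. The others are partitioned into a collection $\cP$ of parts of size at
most $M$. Two undeleted states of the same colour that differ in only one
coordinate lie in the same part. We shall find a part with more than $M$ states.

First we pass from states to edges. For $e\in E(H)$, take a uniformly random
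ordering of $e$ and record the part containing it, or record the symbol $*$ if
it was deleted. Let $\mu_e$ be the resulting distribution on $\cP\cup\{*\}$, and
put $\delta(e):=\mu_e(*)$. Suppose that $e$ and $e'$ have the same colour and
share $r-1$ vertices. Replacing the vertex of $e\setminus e'$ by the vertex of
$e'\setminus e$ is a bijection between their orderings, and corresponding
orderings lie in the same part unless one of them was deleted. Hence
$\|\mu_e-\mu_{e'}\|_1\le2(\delta(e)+\delta(e'))$. Lemma~\ref{lem:coupling}
provides random \emph{marks} $\Lambda(e)\in\cP\cup\{*\}$ such that $\Lambda(e)$
has distribution $\mu_e$ and
\begin{equation}\label{eq:marks}
\Pr(\Lambda(e)\ne\Lambda(e'))\le2(\delta(e)+\delta(e'))
\end{equation}
for all such pairs $e,e'$.

Independently of the marks, give every slot a uniformly random label in $[T]$,
independently for different slots. For a type $a$, let $e_a$ be the edge of type
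$a$ determined by these labels. It is uniformly distributed among the edges of
its type, so
\begin{equation}\label{eq:delta}
\mathbb E\sum_{a\in\cA}\delta(e_a)=\frac1{T^r}\sum_{e\in E(H)}\delta(e)
\le\frac{\eps|\Omega|}{r!\,T^r}\le2\eps r^2N .
\end{equation}
Give each type $a$ the colour and the mark of $e_a$. If $a$ and $b$ are adjacent
in some $\Delta_\sigma$, then $e_a$ and $e_b$ share $r-1$ vertices.

Call an edge $\sigma$ of $Y$ \emph{spoiled} if $\Delta_\sigma$ contains a type
marked $*$, or two adjacent types with the same colour and different marks. A
point of $\Delta_r$ has at most six neighbours. So, by~\eqref{eq:marks}, once
the labels are fixed, $\sigma$ is spoiled with probability at most
$13\sum_{a\in\Delta_\sigma}\delta(e_a)$. By~\eqref{eq:delta}, the expected
number of spoiled edges is at most
\[
13q^3\cdot2\eps r^2N=26r^2N/q\le N/2 .
\]
Fix labels and marks for which at most $N/2$ edges of $Y$ are spoiled and
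$\mu_e(\Lambda(e))>0$ for every $e$.

Let $\sigma$ be an unspoiled edge. By Lemma~\ref{lem:Y}, some monochromatic
connected subset of $\Delta_\sigma$ meets all three sides. All its types have
the same mark $S_\sigma$, and $S_\sigma\in\cP$. For $i=1,2,3$, choose a type
$a_i(\sigma)$ of this subset on the $i$th side. Viewed as a triple of points of
$\Delta_r$, the choice $(a_1(\sigma),a_2(\sigma),a_3(\sigma))$ has at most
$(r+1)^3$ possible values. Hence it takes the same value on a set $K$ of at
least $N/(2(r+1)^3)=\alpha N$ unspoiled edges.

Suppose that $\sigma,\sigma'\in K$ are adjacent, say they differ only in their
$i$th vertex. The types $a_i(\sigma)$ and $a_i(\sigma')$ are supported in
$\sigma\cap\sigma'$ and take the same values there, so they are the same type.
Consequently $S_\sigma=S_{\sigma'}$. Thus $S_\sigma$ is constant on every tight
component of $K$.

By Lemma~\ref{lem:base}, there is therefore a part $S\in\cP$ such that
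$S_\sigma=S$ for more than $N/q$ edges $\sigma$. A type belongs to at most $q^3$
grids, so more than $N/q^4=M$ different types $a$ have mark $S$. For each of
them, some ordering of $e_a$ lies in $S$. The edges $e_a$ are distinct, so
$|S|>M$, a contradiction.
\end{proof}

Apply Lemma~\ref{lem:path} to the expander given by Claim~\ref{clm:expander}.
We obtain a monochromatic tight path in $H$ with at least $M/(10^4D^2)\ge n$
vertices. Hence $H\rightarrow(P^{(r)}_n)_2$, and Theorem~\ref{thm:main}
follows.\qed

\end{document}
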